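\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\vn}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ \ }

\begin{document}

\title[Inner Derivations and Hu's Realization Theorem]
{Quantum Divided Power Algebra, Inner Derivations\\
and a Short Proof of Hu's Realization Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of N.~Hu states that certain explicit $q$-differential operators
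make the quantum divided power algebra, and its restricted subalgebra, into
module algebras over $U_q(\mathfrak{sl}_n)$ and $U_q(\mathfrak{gl}_n)$. A short
proof is given, over any field and including roots of unity. For generic $q$,
Hu's operators $e_i$ and $f_i$ are twisted commutators with the element
$x_ix_{i+1}^{-1}$ of the quantum torus and with its inverse. The Leibniz rules
are then automatic, the defining relations are inherited from the vector
representation, and the general case follows by specialization. Hu's
description of Lusztig's root vectors also receives a short proof.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\para{1.1}
The Lie algebra $\mathfrak{gl}_n$ acts on polynomials, and on divided powers,
through the derivations $x_i\pa_j$. The corresponding quantum problem asks for
$q$-differential operators that satisfy both the relations of
$U_q(\mathfrak{gl}_n)$ and the Leibniz rules prescribed by its
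comultiplication. N.~Hu \cite[Theorem 4.1 and Corollary 4.1]{Hu} solved it on
his quantum divided power algebra $\A_q(n)$ by means of the operators
\[
e_i=x_i\,\pa_{i+1}\,\si_i,\qquad f_i=\si_i^{-1}\,x_{i+1}\,\pa_i,\qquad
k_j^{\pm1}=\si_j^{\pm1},\qquad \K_i^{\pm1}=(\si_i\si_{i+1}^{-1})^{\pm1},
\tag{i}
\]
where $1\le i<n$ and $1\le j\le n$ (the notation is recalled in \textbf{1.5}).
The purpose of this note is to give a simpler proof of that theorem.

\para{1.2}
The case $n=2$ goes back to Wess and Zumino \cite{WZ}, Montgomery and Smith
\cite{MS}, and Kassel \cite[VII.3]{Ka}. For general $n$, a realization of the
module structure alone is due to Hayashi \cite{Ha}. Two routes to the full
theorem are known to us.

(a) Hu checks each family of defining relations on an arbitrary monomial. He
separately derives twisted Leibniz rules for the $\pa_i$ from the $q$-Pascal
identity, and then transports them to $e_i$ and $f_i$.

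(b) The standard shorter route starts from the tensor algebra of the vector
representation. One first checks that the ideal generated by the tensors
$x_j\ot x_i-q\,x_i\ot x_j$ $(i<j)$ is stable. To recognize the action on the
quotient as \textbf{1.1}\,(i), one then applies the iterated comultiplication
to a monomial, reorders the terms and sums them. Finally one passes to divided
powers and specializes $q$, in the manner of Lusztig \cite{L1}. See \cite{FKZ}
for computations of this kind, and \cite[\S2]{Se} for the last step when $n=2$.

The proof below rests on one commutation rule in the quantum torus,
\[
x^\be\,u=q^{\be_i+\be_{i+1}}\,u\,x^\be,\qquad u=x_ix_{i+1}^{-1},
\]
which shows that $e_i$ and $f_i$ are \emph{inner} twisted derivations. In
contrast with (a), no relation is tested beyond degree one and no $q$-Pascal
identity is used. From (b) we keep the vector representation and the
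specialization, but both of its computations disappear: there is no ideal to
examine and no sum to evaluate. The only facts assumed are those needed to
state the theorem, namely that $U_q(\mathfrak g)$ is a bialgebra and that
Gaussian binomial coefficients are Laurent polynomials.

The ingredients have precedents. Jordan \cite{Jo} shows in general that a skew
derivation of a quantum torus is inner when its twisting automorphism is
diagonal and outer. That the relations of $U_q(\mathfrak{sl}_n)$ need only be
tested on algebra generators is a familiar principle, stated for the quantum
$n$-space in \cite[\S2]{DHL}. Formulas \textbf{2.1}\,(i) and (ii) below are
torus versions of identities in \cite[3.5\,(ix) and Proposition 3.1\,(1)]{Hu}.
None of these results is invoked. The contribution here is to write Hu's
operators explicitly in inner form and to deduce the whole theorem from that.

Section 2 treats generic $q$, and section 3 completes the proof. Section 4,
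which is not needed for the theorem, recovers the description of root vectors
in \cite[Proposition 4.6]{Hu}. We begin by fixing notation. Throughout, $k$ is
a field, $n\ge2$, and $q\in k^*$ satisfies $q^2\ne1$, as the definition of
$U_q(\mathfrak g)$ requires.

\para{1.3}
Let $H$ be a bialgebra. An algebra $A$ which is a left $H$-module is an
\emph{$H$-module algebra} if
\[
h(1)=\epsilon(h)\,1,\qquad h(ab)=\sum h_{(1)}(a)\,h_{(2)}(b)\qquad(a,b\in A)
\tag{i}
\]
for all $h\in H$. As $\Delta$ and $\epsilon$ are algebra maps, the elements $h$
satisfying (i) form a subalgebra. So it is enough to have (i) for generators of
$H$.

Let $\si,\tau$ be automorphisms of an algebra $A$ and let $c\in A$. The
\emph{inner $(\si,\tau)$-derivation} $\delta(a)=\si(a)\,c-c\,\tau(a)$ satisfies
\[
\delta(ab)=\si(a)\,\delta(b)+\delta(a)\,\tau(b),
\tag{ii}
\]
because the two terms $\si(a)\,c\,\tau(b)$ on the right cancel.

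\para{1.4}
The algebra $U_q(\mathfrak{gl}_n)$ is generated by $e_i,f_i$ $(1\le i<n)$ and
by commuting invertible elements $k_1,\dots,k_n$ together with their inverses.
With $\K_i=k_ik_{i+1}^{-1}$, the remaining relations are
\begin{gather*}
k_je_ik_j^{-1}=q^{\delta_{ji}-\delta_{j,i+1}}e_i,\qquad
k_jf_ik_j^{-1}=q^{\delta_{j,i+1}-\delta_{ji}}f_i,\tag{i}\\
(q-q^{-1})\,[e_i,f_j]=\delta_{ij}\,(\K_i-\K_i^{-1}),\tag{ii}
\end{gather*}
and, for $y=e$ and for $y=f$,
\[
\begin{gathered}
y_i^2y_j-(q+q^{-1})\,y_iy_jy_i+y_jy_i^2=0\quad(|i-j|=1),\\
y_iy_j=y_jy_i\quad(|i-j|>1).
\end{gathered}
\tag{iii}
\]
It is a Hopf algebra in which the $k_j$ are group-like,
$\epsilon(e_i)=\epsilon(f_i)=0$, and
\[
\Delta(e_i)=e_i\ot\K_i+1\ot e_i,\qquad
\Delta(f_i)=f_i\ot1+\K_i^{-1}\ot f_i.
\tag{iv}
\]
Sending the generators $e_i,f_i,\K_i^{\pm1}$ of $U_q(\mathfrak{sl}_n)$ to the
elements of the same names defines a Hopf algebra map to
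$U_q(\mathfrak{gl}_n)$. It therefore suffices to treat $\mathfrak{gl}_n$.

The \emph{vector representation} $V$ has basis $x_1,\dots,x_n$, with
\[
e_i(x_m)=\delta_{m,i+1}\,x_i,\qquad f_i(x_m)=\delta_{mi}\,x_{i+1},\qquad
k_j(x_m)=q^{\delta_{jm}}x_m.
\tag{v}
\]
Here $e_i$ and $f_i$ are the matrix units $E_{i,i+1}$ and $E_{i+1,i}$. Thus (i)
is clear, both sides of (ii) equal
$\delta_{ij}(q-q^{-1})(E_{ii}-E_{i+1,i+1})$, and every monomial in (iii) is
zero.

\para{1.5}
Put $[m]=(q^m-q^{-m})/(q-q^{-1})$ and $[m]!=[1][2]\cdots[m]$. When $q$ is an
indeterminate $v$, the quotient $\qbin{r+s}{r}=[r+s]!/([r]!\,[s]!)$ lies in
$\Z[v,v^{-1}]$; in general this symbol denotes its value at $v=q$. Let
$\vn_1,\dots,\vn_n$ be the standard basis of $\Z^n$, and put
$\al*\be=\sum_{i>j}\al_i\be_j$.

The \emph{quantum divided power algebra} $\A_q(n)$ has basis $x^{(\be)}$
$(\be\in\Z_+^n)$ and product
\[
x^{(\al)}x^{(\be)}=q^{\al*\be}\prod_{j=1}^n\qbin{\al_j+\be_j}{\al_j}\;
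x^{(\al+\be)}.
\tag{i}
\]
We set $x^{(\be)}=0$ if $\be$ has a negative entry. The symbol $x_j$ stands for
$x^{(\vn_j)}$ and for left multiplication by it. The other operators in
\textbf{1.1}\,(i) are
\[
\si_j(x^{(\be)})=q^{\be_j}x^{(\be)},\qquad
\pa_j(x^{(\be)})=q^{-\vn_j*\be}\,x^{(\be-\vn_j)}.
\tag{ii}
\]

If $q$ is a root of unity, let $l\ge2$ be the least positive integer with
$[l]=0$. The \emph{restricted} algebra $\A_q(n,\mathbf 1)$ is the span of the
$x^{(\be)}$ with all $\be_j<l$. It is a subalgebra, since $r,s<l\le r+s$ gives
$[r]!\,[s]!\ne0$ and $[r+s]!=0$, hence $\qbin{r+s}{r}=0$.

\section{Quantum Torus and Inner Derivations}

\para{2.1}
In this section $q$ is not a root of unity. The \emph{quantum torus}
$\mathcal T$ has basis $x^\be$ $(\be\in\Z^n)$ and product
$x^\al x^\be=q^{\al*\be}x^{\al+\be}$, which is associative because $*$ is
bilinear. The elements $x_j=x^{\vn_j}$ are invertible, $x_jx_i=q\,x_ix_j$ for
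$i<j$, and $x^\be=x_1^{\be_1}\cdots x_n^{\be_n}$.

By \textbf{1.5}\,(i), setting $x^{(\be)}=x^\be/([\be_1]!\cdots[\be_n]!)$
identifies $\A_q(n)$ with the subalgebra of $\mathcal T$ generated by
$x_1,\dots,x_n$. The definitions \textbf{1.5}\,(ii) become
\[
\si_j(x^\be)=q^{\be_j}x^\be,\qquad \pa_j(x^\be)=[\be_j]\,x_j^{-1}x^\be.
\tag{i}
\]
The first formula defines an automorphism of all of $\mathcal T$.

\begin{lemma}
Let $1\le i<n$ and $u=x_ix_{i+1}^{-1}$. For every $a\in\A_q(n)$,
\[
e_i(a)=\frac{a\,u-u\,\K_i(a)}{q-q^{-1}},\qquad
f_i(a)=\frac{u^{-1}a-\K_i^{-1}(a)\,u^{-1}}{1-q^{-2}}.
\]
\end{lemma}

\begin{proof}
Take $a=x^\be$, and put $r=\be_i$, $s=\be_{i+1}$. We have $x_ju=q\,ux_j$ for
$j=i,i+1$, while the other $x_j$ commute with $u$. Hence
\[
a\,u=q^{r+s}\,u\,a.
\tag{ii}
\]
Since $\K_i(a)=q^{r-s}a$, the two numerators are $(q^{r+s}-q^{r-s})\,ua$ and
$(1-q^{-2r})\,u^{-1}a$. The two fractions are therefore $q^r[s]\,ua$ and
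$q^{1-r}[r]\,u^{-1}a$. By (i), these are $x_i\pa_{i+1}\si_i(a)$ and
$\si_i^{-1}x_{i+1}\pa_i(a)$.
\end{proof}

\para{2.2}
The generic case now follows formally.

\begin{proposition}
If $q$ is not a root of unity, the operators {\rm\textbf{1.1}\,(i)} make
$\A_q(n)$ a $U_q(\mathfrak{gl}_n)$-module algebra.
\end{proposition}

\begin{proof}
By Lemma 2.1, $e_i$ is the restriction of an inner
$(\mathrm{id},\K_i)$-derivation of $\mathcal T$, and $f_i$ is the restriction
of an inner $(\K_i^{-1},\mathrm{id})$-derivation. So they annihilate $1$, and
\textbf{1.3}\,(ii) gives
\[
e_i(ab)=e_i(a)\,\K_i(b)+a\,e_i(b),\qquad
f_i(ab)=f_i(a)\,b+\K_i^{-1}(a)\,f_i(b).
\tag{i}
\]
The $k_j^{\pm1}$ are automorphisms. Thus \textbf{1.3}\,(i) holds for all the
generators, and only the defining relations remain.

On the span of $x_1,\dots,x_n$ the operators act by \textbf{1.4}\,(v), so we
identify this span with $V$. Consider the $U_q(\mathfrak{gl}_n)$-module
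$V^{\ot d}$ $(d\ge0)$ and the multiplication map
$\mu_d\colon V^{\ot d}\to\A_q(n)$. The rules (i) are the same as the rules
\textbf{1.4}\,(iv) by which $e_i$ and $f_i$ act on $V^{\ot(d-1)}\ot V$, and the
$k_j^{\pm1}$ act factor by factor on both sides. By induction on $d$, the map
$\mu_d$ intertwines each generator with the operator of the same name. Every
defining relation holds on $V^{\ot d}$, and hence on the image of $\mu_d$.
These images span $\A_q(n)$, because the $x_j$ generate it.
\end{proof}

\section{Realization for Arbitrary $q$}

\para{3.1}
We return to an arbitrary field $k$ and an arbitrary $q\in k^*$ with $q^2\ne1$.

\begin{theorem}[Hu]
Let $\mathfrak g$ be $\mathfrak{sl}_n$ or $\mathfrak{gl}_n$. The operators
{\rm\textbf{1.1}\,(i)} make $\A_q(n)$ a $U_q(\mathfrak g)$-module algebra. If
$q$ is a root of unity, the same holds for $\A_q(n,\mathbf 1)$.
\end{theorem}

\begin{proof}
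We need the defining relations in \textbf{1.4} on each basis vector
$x^{(\be)}$, and the identities \textbf{1.3}\,(i) for each generator and each
pair of basis vectors. By \textbf{1.5}\,(i) and (ii), each coefficient of the
difference between the two sides of such an identity has the form $P(q)$, where
$P\in\Z[v,v^{-1}]$ does not depend on $k$ or $q$. Proposition 2.2, applied to
the field $\mathbb Q(v)$ and the parameter $v$, says that $P=0$. This proves
the first assertion.

The subalgebra $\A_q(n,\mathbf 1)$ contains the $x_j$ and is stable under the
$\pa_j$ and $\si_j^{\pm1}$. So it is stable under the operators
\textbf{1.1}\,(i), and the second assertion follows.
\end{proof}

\begin{remark}
At a root of unity, $\A_q(n)$ neither embeds in the quantum torus nor is
generated by the $x_j$. This does no harm, since these properties were used
only over $\mathbb Q(v)$. Specializing in the basis $x^\be$ $(\be\in\Z_+^n)$
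instead proves the theorem for the quantum $n$-space, with
$\pa_j(x^\be)=q^{-\vn_j*\be}[\be_j]\,x^{\be-\vn_j}$ (cf.\
\cite[Remark 4.1]{Hu}).
\end{remark}

\section{A Complement: Root Vectors}

\para{4.1}
For $i<j$, Hu considers the operators $e_{ij}=x_i\pa_j\si_i$ and
$e_{ji}=\si_i^{-1}x_j\pa_i$, so that $e_{i,i+1}=e_i$ and $e_{i+1,i}=f_i$. With
$b=\sum_{i<s<j}\be_s$, the definitions in \textbf{1.5} give
\[
e_{ij}(x^{(\be)})=q^{-b}\,[\be_i+1]\,x^{(\be+\vn_i-\vn_j)},\qquad
e_{ji}(x^{(\be)})=q^{b}\,[\be_j+1]\,x^{(\be-\vn_i+\vn_j)}.
\]
As in \cite[4.5]{Hu}, it follows that for $i<j<n$,
\[
e_{i,j+1}=e_{ij}\,e_j-q\,e_j\,e_{ij},\qquad
e_{j+1,i}=f_j\,e_{ji}-q^{-1}e_{ji}\,f_j.
\tag{i}
\]
Indeed, the right sides send $x^{(\be)}$ respectively to
\begin{gather*}
q^{-b}\,[\be_i+1]\,\bigl([\be_j+1]-q\,[\be_j]\bigr)\,
x^{(\be+\vn_i-\vn_{j+1})},\\
q^{b}\,[\be_{j+1}+1]\,\bigl([\be_j+1]-q^{-1}[\be_j]\bigr)\,
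x^{(\be-\vn_i+\vn_{j+1})},
\end{gather*}
and $[m+1]-q^{\pm1}[m]=q^{\mp m}$.

\para{4.2}
For the moment let $k=\mathbb Q(v)$ and $q=v$. Lusztig's automorphisms
$T_a=T''_{a,-1}$ of $U_q(\mathfrak{sl}_n)$ have the following properties
\cite[37.1.3, 39.2, 39.4]{L2}. If $|a-b|>1$, then $T_a$ commutes with $T_b$ and
fixes $e_b$ and $f_b$. If $|a-b|=1$, then
\begin{gather*}
T_a(e_b)=e_ae_b-q\,e_be_a,\qquad T_a(f_b)=f_bf_a-q^{-1}f_af_b,\tag{i}\\
T_aT_b(e_a)=e_b,\qquad T_aT_b(f_a)=f_b.\tag{ii}
\end{gather*}
Write $C_m=T_m\cdots T_2T_1$, with the convention that empty products are the
identity. The root vectors attached to the reduced word
$s_1(s_2s_1)\cdots(s_{n-1}\cdots s_1)$ are
\[
e_{\al_{i,j+1}}=C_1\cdots C_{j-1}\,T_j\cdots T_{p+1}(e_p)
\qquad(1\le i\le j<n,\ \ p=j+1-i),
\]
and the elements $f_{\al_{i,j+1}}$ obtained by putting $f_p$ in place of $e_p$.
Here $\al_{ij}=\vn_i-\vn_j$.

\begin{lemma}
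We have $e_{\al_{j,j+1}}=e_j$ and $f_{\al_{j,j+1}}=f_j$. For $i<j<n$,
\[
e_{\al_{i,j+1}}=e_{\al_{ij}}\,e_j-q\,e_j\,e_{\al_{ij}},\qquad
f_{\al_{i,j+1}}=f_j\,f_{\al_{ij}}-q^{-1}f_{\al_{ij}}\,f_j.
\]
\end{lemma}

\begin{proof}
Put $W=C_1\cdots C_{j-2}$, which fixes $e_j$, and
$S=(T_{j-1}\cdots T_p)(T_j\cdots T_{p+1})$. Commuting factors with distant
indices gives
\[
e_{\al_{i,j+1}}=W\,S\,C_{p-1}(e_p),\qquad
S=(T_{j-1}T_j)(T_{j-2}T_{j-1})\cdots(T_pT_{p+1}).
\]
By (ii), $WS(e_p)=W(e_j)=e_j$. This settles the case $p=1$, that is, $i=j$.
If $p>1$, then $C_{p-1}(e_p)=e_{p-1}e_p-q\,e_pe_{p-1}$ by (i), and
\[
WS(e_{p-1})=W\,T_{j-1}\cdots T_p(e_{p-1})=e_{\al_{ij}}.
\]
The first recursion follows, as $WS$ is an algebra map. The argument for $f$ is
the same, with $C_{p-1}(f_p)=f_pf_{p-1}-q^{-1}f_{p-1}f_p$.
\end{proof}

The root vectors are thus polynomials in the generators with coefficients in
$\Z[v,v^{-1}]$, so they specialize to every $k$ and $q$. Specializing the $T_a$
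first gives the same elements, since the proof used only the listed properties.

\begin{proposition}[Hu]
For $i<j$, the root vectors $e_{\al_{ij}}$ and $f_{\al_{ij}}$ act on $\A_q(n)$,
and on $\A_q(n,\mathbf 1)$ when it is defined, as $x_i\pa_j\si_i$ and
$\si_i^{-1}x_j\pa_i$ respectively.
\end{proposition}

\begin{proof}
By Lemma 4.2 and \textbf{4.1}\,(i), the root vectors and the operators agree
for $j=i+1$ and obey the same recursion in $j$.
\end{proof}

\end{document}
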